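# Classification of current-density instabilities and stable periodic patterns in $p^+$-$p^-$-$n$-$p^+$-$n^{++}$ structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorbatyuk and Niedernostheide derived a 1×2-dimensional model of a thyristor-like structure in series with a resistive layer. They showed by examples that its uniform state can undergo an instability of Ridley's or of Turing's type. We solve the stability problem for all design parameters, both injection regimes and any conductivity profile of the resistive layer. The dispersion relation has a unique global maximum, so there is at most one unstable band and one critical wave number. A closed formula separates the two types at the turning point of the current-voltage characteristic. At moderate currents a further scenario exists: an isolated Turing window, separated from the Ridley range by stable states. We then treat the full nonlinear equations for moderate currents. For any current gain, a sufficiently conductive $p^+$ base and a suitable resistive layer, we prove the existence of exponentially stable stripes, hexagonal filament lattices and hexagonal lattices of current holes.

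## 1. Introduction

A uniform current can lose its stability in two classical ways. In Ridley's mechanism [1], negative differential resistance amplifies the longest fluctuations that fit into the sample. In Turing's mechanism [2], short-range activation and long-range inhibition select an intrinsic wavelength. A resistive layer is a well-known source of such inhibition in semiconductors [3,4], gas discharges [5] and electrochemical cells [6]. Thyristor-like structures are of particular interest because current patterns have been observed in them [7].

Gorbatyuk and Niedernostheide [8] derived a model of these structures from device physics. They obtained its dispersion relations and, by evaluating them for selected parameters, found both kinds of instability. For a different operating mode, field punch-through, they later reported that the two kinds can appear simultaneously [9]. Finite-wavelength instability was also predicted for power switches [10]. Nonlinear theories of semiconductor patterns, including amplitude equations, have been developed for simplified reaction-diffusion models [3,11].

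To our knowledge, three questions about the device model of Ref. [8] have remained open. Which designs give which instability? Are there other scenarios? Does the Turing instability lead to a stable periodic state? We answer the first two by a concavity property of the dispersion relation. For the third we use the classical hexagon-stripe unfolding [12]. The new step there is to calculate its coefficients from the device equations and prove the required inequalities.

Sections 2 and 3 recall the model and its homogeneous states. Section 4 classifies the instabilities, with results (I)–(III). Section 5 constructs the stable patterns, with result (IV).

## 2. The 1×2-dimensional model

### 2.1 The thyristor-like subsystem

The unknowns are the plasma charge $Q$ per unit area, the voltage $V$ across the subsystem and the cathode emitter voltage $\varphi_1$. They depend on time and on $(y,z)\in[0,L_y]\times[0,L_z]$, with Neumann boundary conditions. The equations of Ref. [8] for both current ranges can be written together:

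$$j_2=j_T+\nabla\!\cdot(G_P\nabla V)-D_1\Delta Q,\tag{1}$$

$$j_C=j_2+\nabla\!\cdot[G_2\nabla(V-\varphi_T\ln Q)],\tag{2}$$

$$j_C=j_1(\varphi_1)-G_1\Delta\varphi_1,\qquad j_{Cp}=j_C-j_{1n}(\varphi_1),\tag{3}$$

$$Q^\kappa=\text{const}\cdot W j_{Cp},\qquad W=1-\sqrt{V/V_{pth}},\tag{4}$$

$$\dot Q=D_0\Delta Q-Q/\tau_*+h\,[j_T+\nabla\!\cdot(G_P\nabla V)]-j_{Cp}.\tag{5}$$

Here $j_T$ is the current density entering the subsystem. The densities $j_2$, $j_C$, $j_1$ flow through the $p^-$-$n$, collector and cathode junctions, and the subscripts $n$, $p$ mark electron and hole parts. The sheet conductances of the $p^+$ base, the $n$ base and the plasma layer are $G_1=\sigma_1w_1$, $G_2=\sigma_2w_{20}W$ and $G_P$. Further, $\varphi_T$ is the thermal voltage, $V_{pth}$ the punch-through voltage, $\tau_*$ the effective lifetime, $b=\mu_n/\mu_p$ and $h=1-\beta$.

| Range | $\kappa$ | $\beta$ | $D_0$ | $D_1$ | $G_P$ |
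|---|---|---|---|---|---|
| low currents | 1 | 0 | 0 | $D_n$ | constant |
| moderate currents | 2 | $b/(b+1)$ | $D_p$ | $(b-1)D_p$ | $(b+1)\mu_pQ$ |

In both ranges $j_{1n}\propto e^{\varphi_1/\varphi_T}$. At low currents, $j_1-j_{1n}$ is a positive combination of $e^{\varphi_1/\varphi_T}$ and $e^{\varphi_1/2\varphi_T}$. At moderate currents, $j_{1n}/j_1$ is a constant between $\beta$ and 1.

### 2.2 Resistive layer and external circuit

In the resistive layer, $0<x<w_R$, the potential obeys $\operatorname{div}(\sigma_R\operatorname{grad}\varphi)=0$. It equals the anode voltage at $x=0$ and $V$ at $x=w_R$, where $j_T=-\sigma_R\partial_x\varphi$. A dc source drives the sample through a load $R_L\ge0$.

Ref. [8] takes $\sigma_R$ constant. We allow any profile $\sigma_R(x)$ between two positive bounds, treat it as an independent design parameter, and put $r_R=\int_0^{w_R}dx/\sigma_R$.

## 3. Homogeneous stationary states

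In a homogeneous state, with $0<W<1$, we have $j_T=j_2=j_C=j_1=j$. Define

$$\alpha=\frac{j_{1n}}{j_1},\qquad a=\frac{dj_{1n}}{dj_1},\qquad \varepsilon=1-\alpha,\qquad g=\alpha-\beta,\qquad \rho=-\frac{dV}{dj}.\tag{6}$$

Then $\beta<\alpha\le a<1$, and Eq. (5) gives $Q=\tau_*gj$. Differentiating Eq. (4) along the homogeneous branch yields

$$\varepsilon j\,\frac{|W'(V)|}{W}=\frac{\eta}{\rho},\qquad \eta=\frac{\kappa\varepsilon(a-\beta)}{g}-(1-a).\tag{7}$$

At low currents $\eta=(a-\alpha)/\alpha>0$, and at moderate currents $\eta=\varepsilon$. Hence $\rho>0$. The whole structure has differential resistance $r_R-\rho$. We write $j_N$ for a turning point of its characteristic, where $\rho=r_R$.

At moderate currents Eq. (4) makes $W$ proportional to $j$. With a device constant $j_m$,

$$W=u\equiv j/j_m,\qquad \rho=r_m(1-u),\qquad r_m=2V_{pth}/j_m.\tag{8}$$

## 4. Transversal stability analysis

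Consider a fluctuation with wave number $k$ and growth rate $\zeta$. Put $s=k^2$, $v=-\delta V$ and $\theta=\delta Q/Q$. In this section $k$ is continuous, as for a wide sample.

### 4.1 Fluctuations in the resistive layer

The potential fluctuation is $-vf(x)$, where $(\sigma_Rf')'=s\sigma_Rf$, $f(0)=0$ and $f(w_R)=1$. Integration by parts and Dirichlet's principle give $\delta j_T=Y_Rv$, with

$$Y_R(s)=\min_{f(0)=0,\ f(w_R)=1}\int_0^{w_R}\sigma_R\,(f'^2+sf^2)\,dx.\tag{9}$$

This function is smooth, because the differential equation depends analytically on $s$. It is concave, because it is a minimum of affine functions of $s$. Its derivative is $\int\sigma_Rf^2dx>0$, evaluated at the minimizer. In particular,

$$Y_R(0)=\frac1{r_R},\qquad G_R\equiv Y_R'(0)=\frac1{r_R^2}\int_0^{w_R}\sigma_R(x)\Big[\int_0^x\frac{dx'}{\sigma_R}\Big]^2dx.\tag{10}$$

A trial function confined to a layer of width $1/k$ shows that $Y_R=O(k)$ for large $k$. For a uniform layer, $Y_R=\sigma_Rk\coth kw_R$ and $G_R=\sigma_Rw_R/3$.

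Only the strictly uniform mode feels the load. For that mode, $r_R$ is replaced by $r_R+R_LL_yL_z$.

### 4.2 Fluctuations in the thyristor-like subsystem

The resistive layer and the plasma conductance enter Eqs. (1) and (5) through the same combination,

$$Y(s)=Y_R(s)+G_Ps,$$

which is again positive, increasing and concave. Introduce

$$\ell^2=\frac{G_1}{j_1'(\varphi_1)},\quad P=1+\ell^2s,\quad M=1-a+\ell^2s,\quad E=\frac{D_1Q+\varphi_TG_2}{j},\quad F=\frac{D_0Q}{j}.$$

The linearized equations are

$$\begin{aligned}
\delta j_C&=(Y+G_2s)v+jEs\,\theta,\\
\delta j_{Cp}&=(M/P)\,\delta j_C=\kappa\varepsilon j\theta-\eta v/\rho,\\
g\tau_*\zeta\,j\theta&=-(g+Fs)j\theta+hYv-\delta j_{Cp}.
\end{aligned}\tag{11}$$

The first two lines give $v=j\theta(\kappa\varepsilon P-EsM)/K$, where

$$K=M(Y+G_2s)+\eta P/\rho>0.$$

Therefore

$$g\tau_*\zeta=-(g+\kappa\varepsilon+Fs)+\frac{(hY+\eta/\rho)(\kappa\varepsilon P-EsM)}{K}.\tag{12}$$

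In each current range this equals the sum of the partial increments in Ref. [8]. We note two consequences:

$$g\,[1+\tau_*\zeta(0)]=\frac{\kappa\varepsilon(a-\beta)Y(0)}{K(0)}>0,\qquad
\lim_{s\to\infty}\frac{g\tau_*\zeta}{s}=-F-\frac{hEG_P}{G_P+G_2}<0.\tag{13}$$

### 4.3 Shape of the dispersion relation

Fix a level $\zeta_0>-1/\tau_*$ and put $\hat g=g(1+\tau_*\zeta_0)>0$. Collecting the terms with $Y$ in Eq. (12) gives

$$g\tau_*K\,(\zeta-\zeta_0)=N(s)\equiv YX-Z,\tag{14}$$

$$\begin{aligned}
X&=h\kappa\varepsilon P-M\,[\hat g+\kappa\varepsilon+(F+hE)s],\\
Z&=(\hat g+\kappa\varepsilon+Fs)MG_2s+(\eta/\rho)\,[(\hat g+Fs)P+EsM].
\end{aligned}\tag{15}$$

The polynomial $Z$ has nonnegative coefficients and $Z(0)>0$, so it is positive and convex for $s\ge0$. The other polynomial is $X=X(0)-x_1s-x_2s^2$, with

$$x_1=\ell^2(\hat g+\beta\kappa\varepsilon)+(1-a)(F+hE)>0,\qquad x_2=\ell^2(F+hE)>0.\tag{16}$$

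Thus the set where $X>0$ is a bounded interval starting at $s=0$, or is empty. Outside this set $N<0$. Inside it,

$$N''=Y''X+2Y'X'+YX''-Z''<0.\tag{17}$$

It follows that, for every $\zeta_0>-1/\tau_*$, the set $\{s:\zeta\ge\zeta_0\}$ is an interval or is empty, and $\zeta=\zeta_0$ has at most two solutions. By Eq. (13), $\zeta$ attains its maximum, and this maximum exceeds $-1/\tau_*$. We have proved:

**(I)** *For all parameters, both current ranges and every profile $\sigma_R(x)$, the growth rate has a unique global maximum, at some $k_m\ge0$. It increases strictly for $k<k_m$, and decreases strictly for $k>k_m$ as long as $\zeta>-1/\tau_*$. The unstable wave numbers form at most one bounded interval. At a stability threshold exactly one wave number is neutral.*

In particular, two separated bands can never become unstable together. This distinguishes the present model from the punch-through mode of Ref. [9].

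### 4.4 Boundary between the Ridley and Turing types

From now on $\zeta_0=0$ and $\hat g=g$. By Eq. (7), $X(0)=g\eta$. Hence

$$\begin{aligned}
N(0)&=g\eta\,(1/r_R-1/\rho),\\
N'(0)&=g\eta(G_R+G_P)-(g+\kappa\varepsilon)(1-a)G_2-\frac{x_1}{r_R}-\frac\eta\rho\,[g\ell^2+F+(1-a)E].
\end{aligned}\tag{18}$$

If $\rho>r_R$, the unstable band extends down to $k=0$. If $\rho\le r_R$ and $N'(0)\le0$, Eq. (17) shows that every $k>0$ is damped. At $j=j_N$ we have $N(0)=0$, and $N'(0)>0$ is equivalent to $\ell^2<\Lambda$, where

$$\Lambda=\frac{r_R\,[g\eta(G_R+G_P)-(g+\kappa\varepsilon)(1-a)G_2]-(1-a+\eta)F-(1-a)(h+\eta)E}{g(1+\eta)+\beta\kappa\varepsilon}.\tag{19}$$

Neither $j_N$ nor $\Lambda$ depends on $G_1$. This gives an explicit design criterion:

**(II)** *If $\ell^2\ge\Lambda$, every $k>0$ is damped at $j_N$, and the instability there is of Ridley's type. If $\ell^2<\Lambda$, a band is already unstable at $j_N$. At all nearby currents with $\rho<r_R$ this band is detached from $k=0$, so the instability is of Turing's type.*

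There is also an exact criterion away from $j_N$. The function $N$ is affine in $\ell^2$. Writing $N=N_0-\ell^2sN_1$, we find

$$N_1=Y[g+\beta\kappa\varepsilon+(F+hE)s]+(g+\kappa\varepsilon+Fs)G_2s+(\eta/\rho)[g+(F+E)s]>0.$$

A state with $\rho<r_R$ is therefore Turing unstable if and only if

$$\ell^2<\sup_{s>0}\frac{N_0(s)}{sN_1(s)}.\tag{20}$$

Equation (19) shows that the plasma layer acts as an inhibitor on the same footing as the resistive layer. It also shows that the $n$ base can exclude the Turing type at $j_N$ altogether. If the square bracket is negative, no reduction of $G_1$ helps.

We can insert the parameters and currents quoted in Ref. [8], at 300 K, into Eq. (19).

- For its Fig. 6, with $\alpha=0.821$, the boundary lies at about $0.18$ times the tabulated $\sigma_1$. Its Ridley example (0.25) lies above this value and its Turing example well below.
- For its Fig. 5 the factor is about $0.047$. The Turing example ($5\times10^{-4}$) lies far below. The Ridley example (0.04) is close to the boundary and, by this estimate, slightly on the Turing side.

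### 4.5 Re-entrant instability

Result (II) concerns the turning point. We now show that a Turing instability can occur at larger currents even when the turning point is of Ridley's type.

Take any thyristor-like subsystem in the moderate current range, and a uniform resistive layer with $r_m/2\le r_R\le2r_m$. Along the homogeneous branch, $\ell^2\propto1/u$ and $G_P,G_2\propto u$, while $E$ and $F$ are constant.

At $u=1/2$, choose $k>0$ with $X>0$. Since $Y>kw_R/(2r_m)$, a sufficiently large $w_R$ gives $N>0$ for all these $r_R$. Fix such a $w_R$.

As $u\to0$, Eq. (18) gives $N'(0)\to-\infty$, uniformly in $r_R$. Hence there is $u_1<1/2$ such that $N'(0)<0$ for $u\le u_1$. Now choose $r_m(1-u_1)<r_R<r_m$, so that $u_N=1-r_R/r_m<u_1$. By Sec. 4.4, the states with $u_N<u\le u_1$ are stable.

As $u\to1$, we have $Z\ge g\eta/\rho\to\infty$, while $YX$ stays bounded above. The states near $u=1$ are therefore stable too. Since $N(0)<0$ for all $u>u_N$, the instability at $u=1/2$ is of Turing's type.

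**(III)** *For every thyristor-like subsystem in the moderate current range, there is an open set of resistive layers for which a decreasing current passes through stable, Turing unstable, again stable, and finally Ridley unstable states.*

In a real device, the last two stages require high injection to persist down to $j_N$.

## 5. Stationary periodic patterns

We now consider the nonlinear equations (1)–(5) at moderate currents, for silicon ($b=2.8$) and a uniform resistive layer. The gain $\alpha\in(\beta,1)$ and the load are arbitrary.

### 5.1 Reduction to amplitude equations

Let the uniform state be at a Turing threshold with wave number $k_c$. Choose

$$L_y=2^{i}\,\frac{2\pi}{k_c},\qquad L_z=\frac{L_y}{\sqrt3},\qquad i=0,1,2,\dots\tag{21}$$

By (I), the Neumann mode with indices $(m_y,m_z)$ is neutral if $m_y^2+3m_z^2=4^{i+1}$, and damped otherwise. In this equation the indices have equal parity. If both are odd, the left side is $4$ modulo $8$. Repeated division by 4 therefore leaves only $(2^{i+1},0)$ and $(2^i,2^i)$. The neutral fluctuations are

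$$\Phi=2A\cos k_cy+4B\cos\frac{k_cy}2\cos\frac{\sqrt3k_cz}2=\sum_{l=1}^3A_le^{\mathrm i\mathbf k_l\cdot\mathbf r}+\text{c.c.},\tag{22}$$

where $(A_1,A_2,A_3)=(A,B,B)$ and $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$.

Let $H^r$ denote the Sobolev spaces of even periodic extensions. For given $Q$, Eqs. (1)–(4) and the resistive layer provide two constraints on $(V,\varphi_1)$. By Eq. (11), their linearization is, mode by mode, a $2\times2$ matrix with entries $O(1+s)$. Its determinant is proportional to $K\ge\text{const}\,(1+s)^2$.

Since $H^2$ is an algebra in two dimensions, the implicit function theorem gives $V,\varphi_1\in H^4$ as smooth functions of $Q\in H^4$ near the uniform state. Equation (5) becomes $\dot Q=\mathcal F(Q)$, with $\mathcal F:H^4\to H^2$ smooth. Its derivative at the uniform state is the real multiplier $\zeta(k)$. By Eq. (13), this operator is self-adjoint in $H^2$ with domain $H^4$, is bounded above, and has compact resolvent.

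We use two standard theorems for such equations.

- There is a locally invariant, parameter-dependent center manifold of any finite smoothness. It is tangent to the neutral modes and contains all nearby equilibria [13].
- An equilibrium is exponentially stable if its linearization is sectorial, has the same domain, and has its spectrum in $\operatorname{Re}\zeta\le-\text{const}<0$ [14].

At a small equilibrium, all but two eigenvalues remain uniformly in the left half-plane. The remaining two belong to the tangent plane of the center manifold. Stability is therefore decided by the reduced equations. Isotropy and the addition of wave vectors fix their form:

$$\begin{aligned}
\tau_0\dot A&=\mu A+\gamma B^2-C_1A^3-2C_2AB^2+\dots,\\
\tau_0\dot B&=\mu B+\gamma AB-(C_1+C_2)B^3-C_2A^2B+\dots
\end{aligned}\tag{23}$$

Here $\tau_0>0$, $\mu=\tau_0\zeta(k_c)$, and the omitted terms are of fourth order. We shall find a point with $\mu=\gamma=0$ and $C_2>C_1>0$.

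### 5.2 Calculation of the coefficients

Define

$$\lambda^2=\ell^2\Big(\frac1\varepsilon+\frac{2\beta}g\Big),\quad d=\frac{\ell^2}{\lambda^2},\quad c=\frac d\varepsilon,\quad p=\frac{(1+c)^2}4,\quad \nu=\frac u{2(1-u)}.\tag{24}$$

Then $0<c<1$ and $\beta d/g=(1-c)/2$. Since $\varepsilon+g=h$, the Cauchy–Schwarz inequality gives, for every $\alpha$,

$$d\le h/(1+\sqrt{2\beta})^2<0.06.$$

Put $j_1=j(1+n)$, $W=u(1+\omega)$, $Q=\tau_*gj\hat Q$, $T=-\lambda^2\Delta$ and $\chi=T\ln(1+n)$. Equations (3) and (4) become, exactly,

$$j_C=j(1+n+d\chi),\qquad 1+\omega=\frac{\hat Q^2}{1+n+c\chi},\qquad V_{\rm hom}-V=\rho j(\omega-\nu\omega^2).$$

The transversal terms in Eqs. (1), (2) and (5) are controlled by the four groups

$$\rho G_P/\lambda^2,\qquad \rho G_2/\lambda^2,\qquad E/\lambda^2,\qquad F/\lambda^2.$$

They tend to zero if we increase $G_1\propto\lambda^2$ and $w_R,\sigma_R\propto\lambda$, leaving the rest of the device unchanged. We first calculate the limiting coefficients, and return to finite $\lambda$ in Sec. 5.4.

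In the limit $j_T=j_C$, so the resistive layer imposes

$$\omega-\nu\omega^2=R\,(n+d\chi),$$

where $R$ is the multiplier $1/(\rho Y_R)$. Equation (5) gives $\hat Q=1+n-(1-c)\chi/2-\tau_*\dot{\hat Q}$, and hence

$$\omega=n-\chi+\frac{p\chi^2}{1+n+c\chi}-2\tau_*\dot{\hat Q}+\dots\tag{25}$$

The omitted terms are products of $\dot{\hat Q}$ with small quantities. On the center manifold they are of third order when $\mu=0$, and of fourth order when also $\gamma=0$. Expanding, we obtain

$$\begin{aligned}
2\tau_*\dot{\hat Q}&=\mathcal Ln+\mathcal B+\mathcal C+\dots,\qquad \mathcal L=1-T-R(1+dT),\\
\mathcal B&=\tfrac12(1+dR)T(n^2)+p(Tn)^2-\nu(n-Tn)^2,\\
\mathcal C&=-\tfrac13(1+dR)T(n^3)-p(Tn)T(n^2)-p(Tn)^2(n+cTn)\\
&\quad-\nu(n-Tn)\,[T(n^2)+2p(Tn)^2].
\end{aligned}\tag{26}$$

Let $t=\lambda^2k_c^2$ and $\vartheta=k_cw_R$. A subscript $m$ denotes the value of a multiplier at $k^2=mk_c^2$. Put $\xi_m=1+dR_m$ and $\xi=\xi_1$. We normalize the amplitudes so that $n=\Phi$ to first order. Then $\tau_0=\tau_*[2-(1-c)t]$.

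**Threshold.** Since $R\propto\tanh(kw_R)/k$, the conditions $\mathcal L=\partial_k\mathcal L=0$ read

$$R_1=\frac{1-t}{1+dt},\qquad \frac{\xi t}{1-t}=\frac12\Big(1-\frac{2\vartheta}{\sinh2\vartheta}\Big),\qquad \xi=\frac{1+d}{1+dt}.\tag{27}$$

For given $\vartheta>0$, the second equation determines a unique $t\in(0,1/3)$. The first then fixes $r_R/\rho=R_1\vartheta\coth\vartheta$.

**Quadratic terms.** In $\mathcal B$, an ordered pair of modes $m,m'$ drives a mode $m''$ with coefficient

$$\mathcal B(m,m'|m'')=\tfrac12\xi_{m''}m''t+pmm't^2-\nu(1-mt)(1-m't).$$

Thus

$$\gamma=2\mathcal B(1,1|1)=\xi t+2pt^2-\frac{u}{1-u}(1-t)^2.\tag{28}$$

At fixed $t$ this vanishes for exactly one value $u=u_*\in(0,1)$, which we now choose. Put $S=\xi+2p$. Eliminating $\nu$ gives

$$\mathcal B(1,1|m)=\frac t2(m\xi_m-\xi),\qquad \mathcal B(1,m|1)=\frac{(m-1)t^2S}{2(1-t)}.\tag{29}$$

**Cubic terms.** For $n=\Phi$, the neutral part of $\mathcal C$ equals that of

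$$-\big[\tfrac13\xi t+pt^2(1+ct)+2\nu pt^2(1-t)\big]\Phi^3-\big[pt+\nu(1-t)\big]\Phi\,T(\Phi^2).$$

The monomial $A_1|A_1|^2$ has coefficient $3$ in $\Phi^3$ and $4t$ in $\Phi T(\Phi^2)$. For $A_1|A_2|^2$ these coefficients are $6$ and $8t$. The direct contributions to $C_1$ and $C_2$ are therefore $t\Pi/(1-t)$ and $2t\Pi/(1-t)$, where

$$\Pi=(1-t)(\xi+7pt+3pct^2)+(\xi+2pt)(2t+3pt^2).$$

At second order, $n$ contains the following damped modes:

| Wave vector | Amplitude |
|---|---|
| $0$ | $2\mathcal B(1,1\vert0)\sum_l\lvert A_l\rvert^2/\lvert\mathcal L_0\rvert$ |
| $\mathbf k_1-\mathbf k_2$ | $2\mathcal B(1,1\vert3)A_1\bar A_2/\lvert\mathcal L_3\rvert$ |
| $2\mathbf k_1$ | $\mathcal B(1,1\vert4)A_1^2/\lvert\mathcal L_4\rvert$ |

Each acts back on a neutral mode with the factor $2\mathcal B(1,m|1)$. Second-order corrections with $k=k_c$ do not contribute, because $\gamma=0$. Altogether,

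$$C_1=\frac{t\,(\Pi-H_4-H_0)}{1-t},\qquad C_2=\frac{t\,(2\Pi-H_3-H_0)}{1-t},\tag{30}$$

$$H_0=\frac{t^2S\xi}{|\mathcal L_0|},\qquad H_3=\frac{2t^2S(3\xi_3-\xi)}{|\mathcal L_3|},\qquad H_4=\frac{3t^2S(4\xi_4-\xi)}{2|\mathcal L_4|}.$$

### 5.3 Signs of the cubic coefficients

Take any $\vartheta\ge3$, so that the resistive layer is at least about half a wavelength thick. Then $2\vartheta/\sinh2\vartheta<0.03$ and $1<\xi<1.06$. Equations (27) and (28) give

$$0.31<t<\tfrac13,\qquad 0.65<R_1<0.69,\qquad 0.42<u_*<0.57.$$

For any load, $R_0\ge R_1\vartheta\coth\vartheta>1.95$. Thus $|\mathcal L_0|>0.95$ and

$$H_0<0.13\,S.$$

For $m=3,4$ we have $R_1/\sqrt m<R_m<R_1$. It follows that

$$m-1.06<m\xi_m-\xi<(m-1)\xi,\qquad -\mathcal L_m>mt-1+\frac{1-t}{\sqrt m}>0.$$

Also $|\mathcal L_4|<\tfrac13+0.69\times1.08<1.08$.

Since $(3t-1)(4t-1)<0$, we have $t^2/(7t-1)<1/12$. Hence

$$0.39\,S<H_4<\frac{9\xi t^2}{7t-1}\,S<0.80\,S.$$

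The function $t^2/[3t-1+(1-t)/\sqrt3]$ is convex on $[0.31,1/3]$ and is below $0.293$ at both ends. Hence

$$H_3<4\times1.06\times0.293\,S<1.25\,S.$$

Finally, expanding $\Pi$ and using $\xi>1$ gives

$$\Pi>(1+t)\xi+7pt>1.08\,S.$$

Therefore $\Pi-H_4-H_0>0.15\,S$ and $\Pi+H_4-H_3>0.22\,S$. By Eq. (30),

$$C_2>C_1>0\tag{31}$$

for every gain and every load.

### 5.4 Stable patterns of the full model and discussion

We return to finite $\lambda$. The coefficients in Eq. (23) are found by solving linear equations for the modes $m=0,1,3,4$ only. They are rational in the four small groups. Their denominators involve $K$ and, for $m\ne1$, $N$, and these do not vanish in the limit. The coefficients are therefore smooth up to the limit. This holds uniformly in the load, which enters through the bounded quantity $1/R_0$.

Keep $w_R/\lambda$ fixed, and regard $N=N'=\gamma=0$ as equations for $t$, $r_R/\rho$ and $u$. In the limit, the first two are equivalent to $\mathcal L=\partial_t\mathcal L=0$ and do not contain $u$. Up to sign, the Jacobian determinant is then

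$$\frac{\partial\mathcal L}{\partial(r_R/\rho)}\;\frac{\partial^2\mathcal L}{\partial t^2}\;\frac{\partial\gamma}{\partial u}.$$

The three factors are nonzero by Eqs. (26), (17) and (28). (In the limit, Eq. (17) remains strict because $Y'X'<0$.) By the implicit function theorem, the degenerate point persists for all sufficiently large $\lambda$, and so does Eq. (31). Result (I) guarantees that every other wave number is damped there. Thus Sec. 5.1 applies to the full model.

Now fix the sample dimensions and $G_1$, and vary $\sigma_R$ and $j$. In the limit, $\partial\mu/\partial\sigma_R>0$. Along the curve $\mu=0$ we have $t\propto1/j$, and Eq. (28) gives $d\gamma/dj<0$. Both inequalities persist for large $\lambda$. Hence $(\mu,\gamma)$ covers a neighborhood of zero.

The analysis of the cubic part of Eq. (23) is classical [12].

*Stripes* have $B=0$ and $A^2=\mu/C_1$. Their eigenvalues, multiplied by $\tau_0$, are $-2\mu$ and $\gamma A-(C_2-C_1)A^2$. They are stable for both signs of $A$ if

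$$\frac\mu{\gamma^2}>\frac{C_1}{(C_2-C_1)^2}.\tag{32}$$

*Hexagons* have $A=B$ and $\mu+\gamma A=(C_1+2C_2)A^2$. The corresponding eigenvalues are $\gamma A-2(C_1+2C_2)A^2$ and $2(C_2-C_1)A^2-2\gamma A$. A stable solution, with $\gamma A>0$, exists if

$$-\frac1{4(C_1+2C_2)}<\frac\mu{\gamma^2}<\frac{2C_1+C_2}{(C_2-C_1)^2}.\tag{33}$$

Fix $\mu/\gamma^2$ in one of these ranges. Rescale the amplitudes by $|\gamma|$ and time by $\gamma^{-2}$. The remainder in Eq. (23) and its first derivatives are then $O(|\gamma|)$, so these hyperbolic equilibria persist for small $\gamma\ne0$. They have exact stripe or hexagonal symmetry, because the same construction works within each symmetric subspace and the solutions are locally unique.

By Eq. (12), $v/\theta>0$ for a neutral mode. To leading order, maxima of $Q$ are therefore maxima of $j_T$. We conclude:

**(IV)** *Take any silicon thyristor-like subsystem in the moderate current range, and let $G_1$ be sufficiently large. Then there is a resistive layer, and a current $j_*$ between $0.42j_m$ and $0.57j_m$, with the following property. For every load and every sample (21), each neighborhood of this $(\sigma_R,j_*)$ contains open sets in which the full equations (1)–(5) have exponentially stable stationary*

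- *stripes, in the range (32);*
- *hexagonal lattices of current filaments, in the range (33) with $\gamma>0$;*
- *hexagonal lattices of current holes, in the range (33) with $\gamma<0$.*

*Stability holds against all small $H^4$ perturbations of $Q$ that satisfy the boundary conditions.*

Along the threshold curve, filaments occur for $j<j_*$ and holes for $j>j_*$. The range (33) includes negative $\mu$, where the uniform state is also stable. Both lattices therefore appear with hysteresis.

Result (IV) is local: the patterns have small amplitude, and the size of the parameter neighborhood depends on the sample size. It is proved for moderate currents only. Like Ref. [8], all our results neglect displacement currents.

## 6. Summary

The resistive layer and the plasma layer enter the stability problem through one concave admittance. As a consequence, the model has at most one unstable band, for every design and in both current ranges. Equation (19) decides between the Ridley and Turing types at the turning point, and Eq. (20) gives the Turing threshold on the whole branch of positive differential resistance. At moderate currents, a Turing window can be separated from the Ridley range by stable states.

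The periodic patterns anticipated in Ref. [8] exist as stable solutions of the full device equations. They comprise stripes and hexagonal lattices of both polarities. In the designs of result (IV), the polarity changes near half the maximum current $j_m$ of the regenerative branch.
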